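\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Non-Simple Dirichlet Tilings]{Rotated Translations and Non-Simple Dirichlet Tilings for Closed Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 4$ we construct closed hyperbolic manifolds for which no Dirichlet tiling is simple. This disproves, for cocompact groups, Kapovich's conjecture that the tiling is simple for a generic center. More precisely, given $m\geq 6$, every closed arithmetic hyperbolic $n$-manifold of simplest type has a finite cover all of whose Dirichlet tilings have a face of codimension four lying in exactly $m$ tiles. These faces come from \emph{rotated families} of translations, whose powers satisfy linear relations as matrices. A group-theoretic Dehn filling makes them appear at every center.
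\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns a general position problem for the Dirichlet construction of fundamental polyhedra. The problem goes back to J{\o}rgensen and Marden \cite{JM} in dimension three, and Kapovich \cite{Kap} formulated it in all dimensions.

\subsection{Generic Dirichlet Tilings}
We use the following terminology.
\begin{defn}
Let $\Gamma$ be a discrete group of isometries of hyperbolic space $\HH^n$, and let $x\in\HH^n$ have trivial stabilizer. The \textbf{Dirichlet tiling} $\mathcal{D}_x(\Gamma)$ consists of the \textbf{tiles}
\[
D_p=\{y\in \HH^n\mid d(y,p)\leq d(y,p')\ \text{for all } p'\in\Gamma x\},\qquad p\in\Gamma x.
\]
A \textbf{face} is a nonempty intersection of tiles. The tiling is \textbf{simple} if every face of codimension $k$ lies in exactly $k+1$ tiles.
\end{defn}
The Voronoi tiling of a set of points in general position is simple. An orbit, however, has only the $n$ degrees of freedom of its center. The question is whether these suffice to remove all degeneracies.

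J{\o}rgensen and Marden stated that they do for torsion-free Kleinian groups. D\'iaz and Ushijima \cite{DU} found a gap in the argument and proved the analogous statement for torsion-free Fuchsian groups. Kapovich proved a weaker statement in dimension three, which for closed manifolds reads as follows.
\begin{thm}[\cite{Kap}]\label{thm:kap}
Let $\HH^3/\Gamma$ be a closed hyperbolic $3$-manifold. For generic $x$, the tiling $\mathcal{D}_x(\Gamma)$ is simple away from its vertices.
\end{thm}
A version of this theorem with torsion allowed him to realize every finitely presented group as the fundamental group of an irreducible projective surface with only normal crossings and Whitney umbrellas. Guzman and Shalen \cite{GS} later used the theorem to compare homology and volume. Kapovich also reports a preprint of Ushijima that treats the vertices for purely loxodromic subgroups of $PSL(2,\CC)$.

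\subsection{The Conjecture in Higher Dimensions}
Kapovich expected generic simplicity to hold regardless of the dimension.
\begin{conj}[{\cite[Section 3]{Kap}}]\label{conj}
Let $\Gamma<PO(n,1)$ be a discrete group in which every nontrivial elliptic element is a Cartan involution, for instance a torsion-free group. Then $\mathcal{D}_x(\Gamma)$ is simple for generic $x\in\HH^n$.
\end{conj}
Parabolic subgroups can import the degeneracies of Euclidean lattices, such as the square tiling of the plane. The substance of the conjecture therefore lies in groups without parabolic elements, and above all in fundamental groups of closed manifolds.

Kapovich relates the conjecture to a problem in linear algebra. He calls matrices $A_1,\dots,A_k\in O(n,1)$ \textbf{singular} if the vectors $A_ix-x$ are linearly dependent for all $x$, and he shows that bisectors can fail to be transversal for an open set of centers. This does not yet give a degenerate face. For that, the bisectors must meet inside $\HH^n$, at a point to which no other orbit point is closer.

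\subsection{The Main Result}
We show that the conjecture fails for closed manifolds in each dimension $n\geq 4$, even if ``generic $x$'' is weakened to ``some $x$''. Arithmetic manifolds of simplest type are recalled in Section \ref{sec:2}; closed ones exist in all dimensions.
\begin{thm}\label{thm:main}
Let $n\geq 4$ and $m\geq 6$, and let $\HH^n/\Gamma_0$ be a closed arithmetic hyperbolic manifold of simplest type. There is a subgroup $\Gamma'<\Gamma_0$ of finite index such that, for \textbf{every} $x\in\HH^n$, the tiling $\mathcal{D}_x(\Gamma')$ has a face of codimension four that lies in exactly $m$ tiles. In particular, no Dirichlet tiling of $\Gamma'$ is simple.
\end{thm}
The tiles containing a point correspond to minimizing geodesics in the quotient, so the theorem has a Riemannian consequence.
\begin{cor}
For all $n\geq 4$ and $m\geq 6$ there is a closed hyperbolic $n$-manifold in which every point is joined to some other point by exactly $m$ minimizing geodesics.
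\end{cor}
The proof starts from the conjugates of a translation by a circle of isoclinic rotations. As matrices, they lie in an affine space of dimension at most four. We show that $m$ such conjugates produce a degenerate face for all centers in a ball, and that the radius of this ball can be made arbitrarily large by taking powers. We then keep the face intact in a \emph{normal} subgroup of a lattice whose fundamental domain fits inside the ball. This last step combines Wise's Malnormal Special Quotient Theorem with a length inequality for normal closures.

\subsection{Organization of the Paper}
Section \ref{sec:2} describes faces in the hyperboloid model and states the results we quote from geometric group theory. Section \ref{sec:3} introduces rotated families, finds them in arithmetic lattices, and locates their equidistant points. Section \ref{sec:4} contains the distance estimates that exclude competing orbit points. Theorem \ref{thm:main} is proved in Section \ref{sec:5}. Section \ref{sec:6} gives an explicit family, and Section \ref{sec:7} lists remaining questions. Two elementary inequalities are proved in the appendices.

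\section{Preliminaries for Hyperbolic Lattices}\label{sec:2}
\subsection{Faces in the Hyperboloid Model}
We regard $\HH^n$ as the upper sheet of $\{\langle x,x\rangle=-1\}$ in $\R^{n,1}$, so that $\cosh d(x,y)=-\langle x,y\rangle$. Comparisons of distances are then linear conditions. We need one standard consequence; see \cite{DeB} for a general treatment.
\begin{lem}\label{lem:face}
Let $\mathcal{S}$ be the set of points of $\Gamma x$ nearest to $y\in\HH^n$. The face $\bigcap_{p\in\mathcal{S}}D_p$ lies in exactly $|\mathcal{S}|$ tiles. Its codimension equals the dimension of the affine span of $\mathcal{S}$ in $\R^{n,1}$.
\end{lem}
\begin{proof}
The face contains $y$, which lies in no other tile. Since the orbit is discrete, near $y$ the face coincides with the set of points equidistant from $\mathcal{S}$. This set is the intersection of $\HH^n$ with the orthogonal complement of $\{p-p'\mid p,p'\in\mathcal{S}\}$.
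\end{proof}

\subsection{Arithmetic Lattices and Dehn Filling}
\begin{defn}
Let $\Bbbk\subset\R$ be a totally real number field with ring of integers $\mathcal{O}$. Let $f$ be a quadratic form on $\Bbbk^{n+1}$ that has signature $(n,1)$ and is positive definite at the other real places. A lattice commensurable with $SO^+(f,\mathcal{O})$ is called \textbf{arithmetic of simplest type}.
\end{defn}
Every element of $SO^+(f,\Bbbk)$ commensurates such a lattice. Recall that a subgroup is \textbf{separable} if it is an intersection of subgroups of finite index. A subgroup $Q<\Gamma$ is \textbf{malnormal} if $Q\cap\gamma Q\gamma^{-1}=1$ for all $\gamma\in\Gamma\setminus Q$.
\begin{thm}[\cite{BHW,HW}]\label{thm:special}
A cocompact arithmetic lattice of simplest type is virtually compact special, and its quasiconvex subgroups are separable.
\end{thm}
Specialness enters only through the next statement. Part (1) is the Dehn filling theorem of Osin \cite{Osin} and Groves--Manning \cite{GM}, which applies because $\Gamma$ is hyperbolic relative to $Q$ \cite{Bow}. Part (2) is Wise's Malnormal Special Quotient Theorem \cite{Wise}, in the form given in \cite{AGM}.
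\begin{thm}\label{thm:filling}
Let $\Gamma$ be a torsion-free, virtually compact special hyperbolic group, and let $Q<\Gamma$ be malnormal and quasiconvex. There are a normal subgroup $\dot Q\triangleleft Q$ of finite index and a finite set $F\subset Q\setminus\{1\}$ with the following property. If $N\triangleleft Q$ has finite index, $N\subset\dot Q$ and $N\cap F=\varnothing$, then the normal closure $\NN$ of $N$ in $\Gamma$ satisfies:
\begin{enumerate}
\item $\NN\cap Q=N$;
\item $\Gamma/\NN$ is virtually compact special, and hence residually finite.
\end{enumerate}
\end{thm}

\section{Rotated Families and Equidistant Points}\label{sec:3}
\subsection{Rotated Families of Translations}
Let $n\geq 4$, and consider an orthogonal decomposition
\begin{equation}\label{eq:split}
\R^{n,1}=\R o\oplus\CC^2\oplus\R^{n-4},\qquad o\in\HH^n,
\end{equation}
where $\CC^2=\R^2\oplus i\R^2$ has its standard real inner product. Put $W=\R o\oplus\R^2$. Let $a_\theta$ act by $e^{i\theta}$ on $\CC^2$ and by the identity on the other two summands.
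\begin{defn}
Let $t$ act on $W$ as a hyperbolic element of $SO^+(2,1)$ whose axis misses $o$, and on $W^\perp$ as the identity. For $0<\theta_1<\dots<\theta_m<\pi$, the isometries
\[
t_j=a_{\theta_j}\,t\,a_{-\theta_j},\qquad j=1,\dots,m,
\]
form a \textbf{rotated family} of size $m$.
\end{defn}
For $s\geq 1$, the powers $t_1^s,\dots,t_m^s$ again form a rotated family. For any linear map $T$, the entries of $a_\theta Ta_{-\theta}$ are trigonometric polynomials in $\theta$ of degree at most two. Hence any six members of a rotated family are affinely dependent as matrices.

\begin{prop}\label{prop:arith}
For $n\geq 4$, every arithmetic lattice $\Gamma_0$ of simplest type contains rotated families of every size.
\end{prop}
\begin{proof}
Diagonalize $f$ and choose a $\Bbbk$-subspace $V_5$ of signature $(4,1)$. The determinant $\delta$ of $f|_{V_5}$ is negative at the given real place and positive at the others. The six-dimensional form $f|_{V_5}\perp\langle-\delta\rangle$ is thus indefinite at every real place, and it is isotropic by the Hasse--Minkowski theorem. Consequently $f(v_0)=\delta$ for some $v_0\in V_5$.

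The orthogonal complement $V_4$ of $v_0$ in $V_5$ is positive definite and has square determinant. After rescaling one vector, an orthogonal basis $v_1,v_1',v_2,v_2'$ of $V_4$ therefore satisfies
\[
f(v_1')=\kappa f(v_1),\qquad f(v_2')=\kappa f(v_2)
\]
for some positive $\kappa\in\Bbbk$. Define $Jv_l=v_l'$ and $Jv_l'=-\kappa v_l$ for $l=1,2$. Then $J/\sqrt\kappa$ is an orthogonal complex structure on $V_4\otimes_{\Bbbk}\R$. It gives a decomposition \eqref{eq:split} with $o\in\R v_0$ and $\R^2=\operatorname{span}(v_1,v_2)$.

For an integer $j\geq1$, the map $(1+jJ)(1-jJ)^{-1}$ is multiplication by $e^{i\theta_j}$, where $\theta_j=2\arctan(j\sqrt\kappa)$. Hence $a_{\theta_j}$ is defined over $\Bbbk$ and commensurates $\Gamma_0$. Since $W$ is defined over $\Bbbk$, the elements of $\Gamma_0$ that act trivially on $W^\perp$ form a lattice acting on the plane $W\cap\HH^n$. This lattice contains hyperbolic elements with disjoint axes, so it contains one, $t$, whose axis misses $o$. Replacing $t$ by a power, we obtain $t_1,\dots,t_m\in\Gamma_0$.
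\end{proof}

\subsection{Equidistant Points for Distant Centers}
Fix a rotated family of size $m\geq5$ and a number $\Delta>0$. For $s\geq 1$ put
\[
T=t^s,\qquad T_j=t_j^s,\qquad R=d(o,To)=d(o,T_jo).
\]
Define unit vectors $v,w\in\R^2$ by
\[
To=\cosh R\;o+\sinh R\;v,\qquad T^{-1}o=\cosh R\;o+\sinh R\;w,
\]
and choose a unit vector $u\in\R^2$ orthogonal to $w$. Let $B_s$ be the closed ball of radius $\Delta$ centered at
\[
\cosh(2R/3)\;o+\sinh(2R/3)\;u.
\]
We write $|\cdot|$ for the Euclidean norm on $\R^{n,1}$ determined by $o$. Implied constants may depend on the family and on $\Delta$, but not on $s$.

Seen from $o$, the ball $B_s$ has angular radius $O(e^{-2R/3})$. Hence every $z\in B_s$ is a positive multiple of a vector
\begin{equation}\label{eq:zeta}
\zeta=o+u+\eta,\qquad \eta\perp o,\qquad |\eta|=O(e^{-2R/3}).
\end{equation}

\begin{prop}\label{prop:center}
For all sufficiently large $s$ and all $z\in B_s$:
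\begin{enumerate}
\item there is a point $y\in\HH^n$ with $d(o,y)\leq 1$ that is equidistant from $T_1z,\dots,T_mz$;
\item these $m$ points are distinct, and their affine span has dimension four.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{The orbit curve.} Applying $T$ to the formula for $T^{-1}o$ gives $Tw=-\sinh R\;o-\cosh R\;v$. The vector $u'=Tu$ is orthogonal to $To$ and $Tw$, so it is a unit vector of $\R^2$ orthogonal to $v$. Define a linear map $A$ by
\[
T\xi=-\sinh R\,\langle\xi,o+w\rangle\,(o+v)+A\xi.
\]
Then $Ao=e^{-R}o$, $Aw=-e^{-R}v$ and $Au=u'$, and $A$ is the identity on $W^\perp$. In particular, $A$ has norm at most $1$. With $b=(u'-u)/2$ we have
\[
a_\theta A\,a_{-\theta}u=e^{i\theta}(\cos\theta\;u'-i\sin\theta\;u)=\tfrac12(u'+u)+e^{2i\theta}b.
\]
Also $\langle a_{-\theta}u,w\rangle=0$, and $\langle a_{-\theta}\eta,w\rangle=\re(\epsilon e^{i\theta})$ for some $\epsilon\in\CC$ with $|\epsilon|\leq|\eta|$. The curve $P(\theta)=a_\theta Ta_{-\theta}\zeta$ is therefore
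\begin{equation}\label{eq:curve}
\begin{split}
P(\theta)={}&\sinh R\,\bigl(1-\re(\epsilon e^{i\theta})\bigr)(o+e^{i\theta}v)\\
&+e^{2i\theta}b+a_\theta A\,a_{-\theta}\eta+\text{const}.
\end{split}
\end{equation}

\textbf{Coordinates.} For $Y\in\CC^2$ define $\lambda,\mu\in\CC$ by
\[
\langle Y,e^{i\theta}v\rangle=\re(\lambda e^{i\theta}),\qquad \langle Y,e^{2i\theta}b\rangle=\re(\mu e^{2i\theta}).
\]
The vectors $v,b\in\R^2$ have norm at most $1$, and
\[
|\det(v,b)|=|\langle b,u'\rangle|=\tfrac12\bigl(1-\langle u,u'\rangle\bigr)\geq\tfrac12\bigl(1-|\langle v,w\rangle|\bigr).
\]
As $s\to\infty$, the vectors $v$ and $w$ converge to the directions of the two endpoints of the axis of $t$. These directions are distinct, and they are not opposite because the axis misses $o$. So the determinant is bounded away from zero for large $s$. Thus $Y\mapsto(\lambda,\mu)$ is a real linear isomorphism with uniformly bounded inverse.

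\textbf{The linear system.} By \eqref{eq:curve},
\[
\langle o+Y,P(\theta)\rangle=\text{const}+\re(c_1e^{i\theta})+\re(c_2e^{2i\theta}),
\]
where
\[
c_1=(\lambda+\epsilon)\sinh R+E_1(Y),\qquad c_2=\mu-\tfrac12\epsilon\lambda\sinh R+E_2(Y).
\]
Here $E_1$ and $E_2$ are real affine functions of $Y$ with coefficients $O(|\eta|)$. Adding $\epsilon c_1/2$ to $c_2$, we see that $c_1=c_2=0$ is equivalent to
\[
\lambda+\frac{E_1(Y)}{\sinh R}=-\epsilon,\qquad \mu+\frac{\epsilon}{2}E_1(Y)+E_2(Y)=-\frac12\epsilon^2\sinh R.
\]
The linear part of this system is an $O(|\eta|)$-perturbation of $Y\mapsto(\lambda,\mu)$, so it is invertible for large $s$. By \eqref{eq:zeta}, the solution satisfies
\[
|Y|=O\bigl(|\eta|+e^R|\eta|^2\bigr)=O(e^{-R/3}).
\]
For large $s$, the vector $o+Y$ is therefore a multiple of a point $y\in\HH^n$ with $d(o,y)\leq1$. The points $T_jz$ are the vectors $P(\theta_j)$ multiplied by a common scalar. This proves (1).

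Invertibility of the linear part also shows that the coefficient vectors of $\cos\theta$, $\sin\theta$, $\cos2\theta$ and $\sin2\theta$ in $P$ are linearly independent. A nonzero trigonometric polynomial of degree at most two has at most four zeros in a period. Hence any five of the $P(\theta_j)$ are affinely independent, which proves (2).
\end{proof}
\begin{rmk}
The curve $P$ is an affine copy of Carath\'eodory's trigonometric moment curve. The convex hull of the points $T_jz$ is thus the four-dimensional cyclic polytope with $m$ vertices \cite{Gale}.
\end{rmk}

\section{Preliminary Lemmas for the Main Theorem}\label{sec:4}
Proposition \ref{prop:center} provides a sphere through $m$ points. To obtain a face, we need a group that has these points in one orbit and puts all other points of that orbit outside the sphere. We first find such a group inside $\langle t_1,\dots,t_m\rangle$, and then estimate the effect of taking a normal closure.

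\subsection{The Schottky Group of a Rotated Family}\label{sub:schottky}
Put $\theta_0=0$, and let $\alpha>0$ be the least distance between two of $\theta_0,\dots,\theta_m$ in $\R/\pi\Z$. For unit vectors $v_1,v_2\in\R^2$ we have $|\langle e^{i\theta}v_1,v_2\rangle|\leq|\cos\theta|$. So nonzero vectors in two different planes $e^{i\theta_j}\R^2$ make an angle of at least $\alpha$.

Fix $c\geq1$ that exceeds both the constant $c(\alpha/2)$ of Lemma \ref{lem:broken} and twice the distance from $o$ to the axis of $t$. Neither quantity changes when $t$ is replaced by a power. We may therefore assume from now on that the translation length $\ell$ of $t$ satisfies
\begin{equation}\label{eq:long}
\ell\geq 10c.
\end{equation}
Note that $s\ell\leq R\leq s\ell+c$.

Let $Q=\langle t_1,\dots,t_m\rangle$. A reduced word $q=t_{j_1}^{n_1}\cdots t_{j_r}^{n_r}$, with all $n_l\neq0$ and $j_l\neq j_{l+1}$, has $r$ \textbf{syllables} and \textbf{length} $|q|=\sum|n_l|$.
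\begin{lem}\label{lem:schottky}
Every nonempty reduced word $q$ with $r$ syllables satisfies
\begin{equation}\label{eq:word}
d(o,qo)\geq\ell|q|-cr\geq\tfrac9{10}\ell|q|.
\end{equation}
In particular, $Q$ is free on $t_1,\dots,t_m$ and convex cocompact. Moreover, if $s$ is sufficiently large, then for all such $q$ and all $z\in B_s$,
\begin{equation}\label{eq:wordz}
d(o,qz)\geq\ell|q|-cr+d(o,z).
\end{equation}
\end{lem}
\begin{proof}
Consider the broken geodesic with vertices $o,\ t_{j_1}^{n_1}o,\ \dots,\ qo$. Its $l$-th segment has length at least $\ell|n_l|$. Its $l$-th angle is the angle at $o$ between $t_{j_l}^{-n_l}o$ and $t_{j_{l+1}}^{n_{l+1}}o$, which is at least $\alpha$. Lemma \ref{lem:broken} gives \eqref{eq:word}, so the orbit map of the free group is a quasi-isometric embedding.

For large $s$ we have $d(o,z)\geq c$, and by \eqref{eq:zeta} the direction of $z$ is within $\alpha/2$ of $\R^2$. Appending the segment $[qo,qz]$ thus creates an angle of at least $\alpha/2$. This gives \eqref{eq:wordz}.
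\end{proof}
For $s\geq2$ define a homomorphism
\[
\psi_s\colon Q\longrightarrow\Z\times(\Z/s*\dots*\Z/s)
\]
by sending $t_j$ to $(1,\bar t_j)$, where $\bar t_j$ generates the $j$-th free factor. Let $K_s=\ker\psi_s$. The elements $T_1,\dots,T_m$ lie in a single coset of $K_s$. The quotient $Q/K_s$ is residually finite, since it embeds in the product of $\Z$ and a virtually free group.
\begin{lem}\label{lem:kernel}
The subgroup $K_s$ has the following properties.
\begin{enumerate}
\item It lies in every normal subgroup of $Q$ whose index divides $s$.
\item Its nontrivial elements have translation length at least $\frac95s\ell$.
\item Every $q\in K_sT_1$ satisfies $d(o,qo)\geq R$.
\item If $s$ is sufficiently large, $z\in B_s$ and $q\in K_sT_1\setminus\{T_1,\dots,T_m\}$, then
\[
d(o,qz)\geq R+d(o,z)+7.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The group $K_s$ lies in the normal closure of $t_1^s,\dots,t_m^s$ in $Q$, which gives (1).

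A nonempty reduced word with trivial image in $\Z/s*\dots*\Z/s$ has a syllable whose exponent is a nonzero multiple of $s$. If the word lies in $K_s$, its exponents also sum to zero, so its length is at least $2s$. Applying \eqref{eq:word} to the powers of a cyclically reduced conjugate gives (2).

Let $q\in K_sT_1$ have $r$ syllables. Its exponents sum to $s$. If $r=1$, then $q$ is one of the $T_j$ and $d(o,qo)=R$. If $r\geq2$, the observation above gives $|q|\geq s+r-1$. By \eqref{eq:long},
\[
\ell|q|-cr\geq s\ell+\ell-2c\geq R+\ell-3c\geq R+7.
\]
Now (3) and (4) follow from Lemma \ref{lem:schottky}.
\end{proof}

\subsection{A Length Inequality for Normal Closures}
The next proposition is a metric relative of Greendlinger's lemma; compare \cite{DGO}. We need it with an additive error in the hyperbolic metric, so we give a direct proof. The method, which straightens a surface and matches the parts of its boundary that run close together, is a familiar one; see for instance \cite{Cal}.
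\begin{prop}\label{prop:length}
Let $\Gamma$ be a discrete group of isometries of $\HH^n$. Let $Q<\Gamma$ preserve a nonempty closed convex set $C$ such that
\[
d(C,\gamma C)\geq1\qquad\text{for all }\gamma\in\Gamma\setminus Q.
\]
Let $N\triangleleft Q$ have normal closure $\NN$ in $\Gamma$, with $\NN\cap Q=N$. Suppose that all nontrivial elements of $N$ have translation length at least $L\geq25$. Then
\[
d(p,gp')\geq d(p,Np')+L-25
\]
for all $p,p'\in C$ and $g\in\NN\setminus N$.
\end{prop}
\begin{proof}
For a translate $C'=\gamma C$ put
\[
N_{C'}=\gamma N\gamma^{-1}=\NN\cap\operatorname{Stab}(C').
\]
Call the elements of these groups \emph{peripheral}. The axis of a nontrivial element of $N_{C'}$ lies in $C'$. For $h\in\NN$, let $\|h\|$ be the least number of peripheral elements with product $h$. This number is invariant under conjugation.

For $\nu\in N$, replacing $(g,p')$ by $(g\nu^{-1},\nu p')$ changes neither side of the inequality. We may thus assume that $k=\|g\|$ is minimal in $gN$, and hence in $NgN$. Since $g\notin N$, we have $k\geq1$. Write $g=g_1\cdots g_k$ with nontrivial peripheral factors.

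\textbf{The surface.} Let $S$ be a disc with $k$ holes. Define a holonomy $\pi_1(S)\to\NN$ that sends the standard loops around the holes to $g_1,\dots,g_k$ and the outer boundary to $g$. Triangulate $S$ with one vertex on each hole, two vertices on the outer boundary, and no others. There are $3k$ triangles. Call the two outer edges $\sigma$ and $\beta$.

Map the vertices of the universal cover $\widetilde S$ equivariantly to $\HH^n$ as follows. Along a lift of the outer boundary, consecutive vertices go to $p',p,gp',gp,\dots$. Along a lift of a hole, the vertices go to points on the axis of its holonomy. Send edges to geodesic segments, with $\sigma$ corresponding to $[p',p]$ and $\beta$ to $[p,gp']$. The edges of $S$ inherit length measures, and each hole has length at least $L$. Each lift of $\sigma$ or of a hole maps into a unique translate of $C$, which we call its \emph{label}.

\textbf{The leaves.} At each corner of each triangle, join the points of the two sides that have equal distance from the vertex, up to the points of tangency of the inscribed circle. These arcs can be drawn disjointly, and they fit together into the leaves of a partial measured foliation of $S$. By Poincar\'e recurrence, almost every point of $\partial S$ is an end of a compact leaf. Such a leaf is a simple arc, and exchanging the two ends preserves the measure on $\partial S$.

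Define the \emph{length} of a leaf by adding, over the corner arcs of a lift, the distances between the images of their ends in $\HH^n$. By Lemma \ref{lem:width}, the integral of the length over all leaves is at most $12k$. Hence the ends of the leaves of length at least $1$ have total measure at most $24k$.

\textbf{Short leaves.} Let $\partial_0$ be the union of $\sigma$ and the holes. Consider a leaf of length less than $1$ with both ends on $\partial_0$. The two ends of a lift have the same label $C'$, because distinct translates of $C$ are at distance at least $1$. If an end lies on $\sigma$, we choose the lift so that $C'=C$. There are three cases.
\begin{enumerate}
\item \emph{The leaf joins two different holes.} Cutting along it merges them into one hole with holonomy in $N_{C'}$. Then $\|g\|\leq k-1$, a contradiction.
\item \emph{The leaf joins $\sigma$ to a hole.} The loop that follows the leaf, circles the hole and returns has holonomy in $N$. Cutting along the leaf exhibits an element $h\in NgN$ with $\|h\|\leq k-1$, again a contradiction.
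\item \emph{Both ends lie on the same hole, or both lie on $\sigma$.} The leaf separates $S$. Let $S'$ be the side not containing $\beta$. The holonomy of the boundary loop of $S'$ through the leaf carries the label at one end to the label at the other, so it lies in $N_{C'}$. Suppose that $S'$ contains a hole, and delete $S'$. If the ends lie on a hole, the remaining surface has fewer than $k$ holes, all with peripheral holonomy, so $\|g\|<k$. If the ends lie on $\sigma$, its outer holonomy is an element $h\in NgN$ with $\|h\|<k$. Both are impossible.
\end{enumerate}
So case (3) occurs and $S'$ is a disc. The ends of a lifted leaf then lie on the same boundary edge of $\widetilde S$, or on two adjacent edges of a lifted hole. A lifted leaf follows a path without backtracking in the tree dual to the triangulation, so it cannot return to the same edge. Between adjacent edges, it must turn around their common vertex through the corners at that vertex. Its ends therefore map to points of an axis on opposite sides of the image of the vertex, at equal distances $\tau$ from it, and $2\tau<1$. Such ends have measure at most $1$ on each hole.

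\textbf{Conclusion.} Outside a set of measure at most $25k$, the points of $\partial_0$ are matched with points of $\beta$. Hence
\[
d(p,gp')\geq d(p,p')+kL-25k\geq d(p,Np')+L-25.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:5}
Let $\Gamma_0$ and $m$ be as in Theorem \ref{thm:main}. The argument has two parts.
\begin{enumerate}
\item We construct finite-index subgroups $\Gamma'\triangleleft\Gamma<\Gamma_0$ such that $\Gamma'$ contains $K_s$ and agrees with it on a suitable finite set.
\item We move an arbitrary center into $T_1B_s$ by an element of $\Gamma$, and determine the orbit points nearest to the point $y$ of Proposition \ref{prop:center}.
\end{enumerate}
It is essential that $\Gamma$, and with it the radius of $B_s$, is chosen before $s$.

\subsection{Part I: Construction of the Cover}
By Proposition \ref{prop:arith}, the lattice $\Gamma_0$ contains a rotated family of size $m$. We may assume \eqref{eq:long}. The group $Q$ that it generates is convex cocompact by Lemma \ref{lem:schottky}, and hence quasiconvex in $\Gamma_0$. Let $C$ be the closed convex hull of $Qo$, so that $C/Q$ is compact.

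We embed $C/Q$ in a finite cover by Scott's method \cite{Scott}. The elements $\gamma\in\Gamma_0$ with $d(C,\gamma C)<1$ form finitely many double cosets of $Q$. By Theorem \ref{thm:special}, there is a finite-index subgroup $\Gamma<\Gamma_0$ that contains $Q$ and misses those double cosets other than $Q$ itself. Thus
\[
d(C,\gamma C)\geq1\qquad\text{for all }\gamma\in\Gamma\setminus Q.
\]
The axis of a nontrivial element of $Q\cap\gamma Q\gamma^{-1}$ lies in $C\cap\gamma C$, so $Q$ is malnormal in $\Gamma$. Let $\dot Q$ and $F$ be given by Theorem \ref{thm:filling}, and put $\Delta=\operatorname{diam}(\HH^n/\Gamma)$.

Now take $s$ divisible by $[Q:\dot Q]$, and put $L=\frac95s\ell$. Since $s\ell\leq R\leq s\ell+c$, we can choose $s$ so large that:
\begin{itemize}
\item Proposition \ref{prop:center} and Lemma \ref{lem:kernel}(4) hold for the radius $\Delta$;
\item every element of $F$ has translation length less than $L$;
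\item $L>\frac32R+25$ and $\frac16R\geq2\Delta+2$.
\end{itemize}
Consider the finite set
\[
E=\bigl\{g\in\Gamma\bigm| d(o,gT_1o)\leq\tfrac52R\bigr\}.
\]
\begin{lem}\label{lem:cover}
There is a normal subgroup $\Gamma'\triangleleft\Gamma$ of finite index with $K_s\subset\Gamma'$ and $\Gamma'\cap E\subset K_s$.
\end{lem}
\begin{proof}
By \eqref{eq:word}, only finitely many conjugacy classes of $Q$ have translation length less than $L$. Let $E'$ be the union of $E\cap Q$ with a set of representatives of these classes. The group $Q/K_s$ is residually finite, and $K_s\subset\dot Q$ by Lemma \ref{lem:kernel}(1). So there is a normal subgroup $N\triangleleft Q$ of finite index with
\[
K_s\subset N\subset\dot Q,\qquad N\cap E'\subset K_s.
\]
By Lemma \ref{lem:kernel}(2), every nontrivial element of $N$ has translation length at least $L$. In particular $N\cap F=\varnothing$, and Theorem \ref{thm:filling} applies to the normal closure $\NN$ of $N$ in $\Gamma$.

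Each element of $N$ lies either outside $E$ or in $K_s$. Lemma \ref{lem:kernel}(3) therefore gives $d(o,NT_1o)\geq R$. Apply Proposition \ref{prop:length} with $p=o$ and $p'=T_1o$. For $g\in\NN\setminus N$ it yields
\[
d(o,gT_1o)\geq R+L-25>\tfrac52R.
\]
Hence $\NN\cap E=N\cap E\subset K_s$. Since $\Gamma/\NN$ is residually finite, there is a normal subgroup $\Gamma'\triangleleft\Gamma$ of finite index that contains $\NN$ and misses the finite set $E\setminus\NN$.
\end{proof}

\subsection{Part II: The Nearest Orbit Points}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma'$ be given by Lemma \ref{lem:cover}, and let $x\in\HH^n$. The ball $B_s$ has radius $\Delta$, so it meets every $\Gamma$-orbit. As $T_1\in\Gamma$, there are $\gamma\in\Gamma$ and $z\in B_s$ with $\gamma x=T_1z$. Since $\Gamma'$ is normal in $\Gamma$, the isometry $\gamma$ carries $\mathcal{D}_x(\Gamma')$ to $\mathcal{D}_{T_1z}(\Gamma')$. We may therefore assume that $x=T_1z$.

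The points $T_1z,\dots,T_mz$ belong to $\Gamma'x$, because $T_jT_1^{-1}\in K_s$. By Proposition \ref{prop:center}, they are equidistant from a point $y$ with $d(o,y)\leq1$.

Suppose that $g\in\Gamma'$ satisfies $d(y,gx)\leq d(y,x)$. Then
\begin{equation}\label{eq:near}
d(o,gT_1z)\leq d(o,T_1z)+2\leq R+d(o,z)+2.
\end{equation}
Since $d(o,z)\leq\frac23R+\Delta$, it follows that
\[
d(o,gT_1o)\leq R+2d(o,z)+2\leq\tfrac73R+2\Delta+2\leq\tfrac52R.
\]
Thus $g\in\Gamma'\cap E\subset K_s$. Comparing \eqref{eq:near} with Lemma \ref{lem:kernel}(4), we conclude that $gT_1$ is one of the $T_j$.

The points of $\Gamma'x$ nearest to $y$ are therefore exactly $T_1z,\dots,T_mz$. By Proposition \ref{prop:center}(2), they are distinct and their affine span has dimension four. Lemma \ref{lem:face} now gives a face of codimension four that lies in exactly $m$ tiles. As $m>5$, the tiling is not simple.
\end{proof}

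\section{An Example of a Rotated Family}\label{sec:6}
The linear relation behind the degenerate faces can be written down explicitly.
\begin{exm}
Let $\Bbbk=\mathbb{Q}(\sqrt2)$ and $f=-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2$. The lattice $SO^+(f,\Z[\sqrt2])$ is cocompact. Take $o$ on the $x_0$-axis, and use $(x_1+ix_3,\,x_2+ix_4)$ as coordinates on $\CC^2$. Let $t$ act on $(x_0,x_1,x_2)$ by
\[
\begin{pmatrix}
3+2\sqrt2&0&-2-2\sqrt2\\
4+2\sqrt2&0&-3-2\sqrt2\\
0&1&0
\end{pmatrix}
\]
and fix the other coordinates. This matrix has determinant $1$ and trace greater than $3$, and $t$ preserves $f$, so $t$ is hyperbolic. The directions of $to$ and $t^{-1}o$ at $o$ are perpendicular, so the axis of $t$ misses $o$.

Take $\theta_j=2\arctan j$ for $j=1,\dots,6$. The rotations $a_{\theta_j}$ have rational entries. With $\tau=\tan(\theta/2)$, the matrix $(1+\tau^2)^2a_\theta t^sa_{-\theta}$ is a polynomial in $\tau$ of degree at most four. Its fifth finite difference vanishes, so for every $s$,
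\[
4\,t_1^s+1000\,t_3^s+3380\,t_5^s=125\,t_2^s+2890\,t_4^s+1369\,t_6^s.
\]
The coefficients on each side sum to $4384$.
\end{exm}
Any rotated family of size six also gives counterexamples of infinite covolume, without the use of Theorems \ref{thm:special} and \ref{thm:filling}.
\begin{cor}
For $n\geq4$ and $\Delta>0$ there is a free convex cocompact group acting on $\HH^n$ whose Dirichlet tiling is not simple for any center in some ball of radius $\Delta$.
\end{cor}
\begin{proof}
Assume \eqref{eq:long}, take $s$ large, and let $H<K_s$ be generated by the elements $T_jT_1^{-1}$. As a finitely generated subgroup of $Q$, it is free and convex cocompact. For $x\in T_1B_s$, inequality \eqref{eq:near} and Lemma \ref{lem:kernel}(4) identify the points of $Hx$ nearest to $y$ exactly as before.
\end{proof}
\begin{rmk}\label{rmk:six}
No shorter relation can serve the same purpose outside cyclic groups. Let $g_1,\dots,g_r$ be distinct elements of a torsion-free discrete group without parabolics, where $r\leq5$, and suppose $\sum\lambda_lg_l=0$ with all $\lambda_l\neq0$. After reordering and changing sign, $\lambda_l<0$ for $l\geq3$. Let $\xi$ be a null eigenvector of $g_1^{-1}g_2$. Then $\sum_{l\geq3}\lambda_l\langle g_l\xi,g_1\xi\rangle=0$. Each term is nonnegative, so each vanishes. Thus all $g_1^{-1}g_l$ fix the ideal point $[\xi]$ and lie in one cyclic group.
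\end{rmk}

\section{Future Directions}\label{sec:7}
Our faces have codimension four. Remark \ref{rmk:six} suggests that, for a closed hyperbolic manifold of any dimension, a generic Dirichlet tiling might still be simple in codimensions at most three. A proof would have to treat cyclic groups, as well as affine relations whose coefficients vary with the center.

Two further questions concern the manifolds themselves.
\begin{itemize}
\item The proof gives no bound on the degree of the cover, and it does not show that $\Gamma'$ is a congruence subgroup. Can a congruence manifold have no simple Dirichlet tiling?
\item Arithmeticity was used only to obtain a rotated family and the conclusions of Theorem \ref{thm:special}. Does every closed hyperbolic manifold of dimension at least four have a finite cover for which Conjecture \ref{conj} fails?
\end{itemize}

\appendix
\section{An Inequality for Broken Geodesics}
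\begin{lem}\label{lem:broken}
For $0<\phi\leq\pi$ put $c(\phi)=\log\bigl(2/\sin^2(\phi/4)\bigr)$. Suppose that a broken geodesic $x_0,\dots,x_r$ in $\HH^n$ has segments of length at least $c(\phi)$ and interior angles at least $\phi$. Then
\[
d(x_0,x_r)\geq\sum_{l=1}^rd(x_{l-1},x_l)-(r-1)\,c(\phi).
\]
\end{lem}
\begin{proof}
Let $\beta_l$ be the angle at $x_l$ between $x_0$ and $x_{l+1}$. We show by induction that $\beta_l\geq\phi/2$, the case $l=1$ being given. Let $\beta'$ be the angle of the triangle $x_0x_lx_{l+1}$ at $x_{l+1}$. The second law of cosines gives
\[
\tan(\beta_l/2)\tan(\beta'/2)\leq e^{-d(x_l,x_{l+1})}\leq\tan^2(\phi/4),
\]
unless $\beta_l=\pi$, in which case $\beta'=0$. Hence $\beta'\leq\phi/2$ and $\beta_{l+1}\geq\phi-\beta'\geq\phi/2$.

By the first law of cosines,
\[
\cosh d(x_0,x_{l+1})\geq\sin^2(\beta_l/2)\cosh\bigl(d(x_0,x_l)+d(x_l,x_{l+1})\bigr).
\]
Thus $d(x_0,x_{l+1})\geq d(x_0,x_l)+d(x_l,x_{l+1})-c(\phi)$, and summing proves the lemma.
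\end{proof}

\section{An Integral Bound for Thin Triangles}
\begin{lem}\label{lem:width}
At a vertex of a hyperbolic triangle, let $\tau_0$ be the distance to the two adjacent points of tangency of the inscribed circle. For $0\leq\tau\leq\tau_0$, let $\omega(\tau)$ be the distance between the points at distance $\tau$ from the vertex on the two sides. The sum of $\int_0^{\tau_0}\omega(\tau)\,d\tau$ over the three vertices is less than $4$.
\end{lem}
\begin{proof}
For a degenerate triangle, the inscribed circle is understood to be the middle vertex, and all three integrals vanish. Otherwise, let $\phi$ be the angle at the vertex, so that $\sinh(\omega(\tau)/2)=\sinh\tau\,\sin(\phi/2)$. The inradius is at most $\frac12\log3$, which gives $\sinh(\omega(\tau_0)/2)\leq1/\sqrt3$. Therefore
\[
\omega(\tau)\leq2\sinh\frac{\omega(\tau)}2\leq\frac2{\sqrt3}\cdot\frac{\sinh\tau}{\sinh\tau_0}\leq\frac2{\sqrt3}\,e^{\tau-\tau_0}.
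\]
The sum of the three integrals is at most $2\sqrt3<4$.
\end{proof}

\end{document}
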